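# Extensive spin-momentum entanglement from any initial state in a two-mode superradiant cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Superradiant self-organization can entangle the spin and the momentum of atoms in a lossy cavity. For the four-level model of Chelpanova *et al.* this is known in mean-field theory, with an amount of entanglement that depends on the initial state. We prove that the second cavity polarization, introduced there as a probe, removes this dependence in the full quantum dynamics. The proof covers any cavity at weak auxiliary coupling, and an explicit window of couplings for a fast cavity. Every initial state of $N$ atoms and $O(N)$ photons acquires $Ns_*+o(N)$ distillable ebits between spins and momenta in a time of order $\ln N$, and keeps them at all later times. The order $\ln N$ is optimal. Below an exact threshold for the auxiliary coupling, $s_*$ does not depend on that coupling, and it approaches the maximum of one ebit per atom deep in the superradiant phase. The two photon numbers determine $s_*$ exactly.

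## I. INTRODUCTION

A Raman transition flips the spin of an atom and transfers recoil in the same step, so it can entangle internal and motional states. In an optical cavity the atoms can generate the required light themselves through a superradiant transition [1–3]. Photon loss may then stabilize the entangled state.

Chelpanova *et al.* [4] proposed such a scheme for two spin and two momentum states, and studied it by integrating the mean-field equations. The entanglement they obtain depends on the initial spin mixture. It can oscillate without relaxing, and it vanishes for an equal mixture of degenerate spin states. An auxiliary polarization mode supplies a proxy for the entanglement, but reduces it when coupled strongly.

Reilly *et al.* [5] went beyond mean-field theory in a related cross-cavity model and found substantial steady-state coherent information between all spins and all momenta. Wilson *et al.* [6] developed the underlying algorithm and showed that this entanglement can grow linearly with $N$. These steady-state results are numerical, and a strong symmetry makes the steady state depend on the initial one. On the rigorous side, mean-field theory is exact for open Dicke models when $N\to\infty$ at fixed time [7]. That does not settle late times, since the two limits can disagree [8].

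In this paper we determine the late-time entanglement of the model of Ref. [4] from the full master equation. The auxiliary mode turns out to act as a refrigerator. It breaks the conservation law that stores the initial spin mixture, and below a sharp threshold it does so at no cost in the final entanglement per atom. The result is uniform in the initial state and in time, and it needs no heralding.

The main difficulty is a continuum of unentangled dark orbits, on which the mean-field dynamics stays forever. They include the initial states used in Ref. [4]. Classical noise is known to expel a system from unstable states [9,10]. Here the exact phase-space equation has an indefinite diffusion matrix, as in the closed Dicke model [11], so those results do not apply. We show that positivity of the density matrix compensates the negative diffusion.

### Outline of the article

Section II defines the model. Section III gives the entangled steady states and the threshold. Section IV states the theorem on the quantum dynamics. Section V treats read-out and time scales, and Sec. VI concludes. All proofs are in the Appendices.

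## II. MODEL

Each of $N$ bosonic atoms has the levels

$$|0\rangle=|0\rangle_m|\!\downarrow\rangle,\quad |1\rangle=|1\rangle_m|\!\downarrow\rangle,\quad |2\rangle=|0\rangle_m|\!\uparrow\rangle,\quad |3\rangle=|1\rangle_m|\!\uparrow\rangle .$$

Pauli matrices $\tau$ act on the momentum and $\sigma$ on the spin, with $\tau^z=\sigma^z=-1$ in $|0\rangle$. A hat denotes the sum over atoms. The Hamiltonian derived in Appendix A of Ref. [4] and the master equation are

$$H=\frac{\omega_0}{2}\hat\tau^z+\frac{\omega_s}{2}\hat\sigma^z+\sum_{j=1,2}\Big[\omega_ja_j^\dagger a_j+\frac{\eta_j}{\sqrt N}(a_j+a_j^\dagger)\hat X_j\Big],\qquad X_1=\tau^x\sigma^x,\quad X_2=\tau^x, \tag{1}$$

$$\dot\rho=-i[H,\rho]+\kappa\sum_j\big(2a_j\rho a_j^\dagger-\{a_j^\dagger a_j,\rho\}\big). \tag{2}$$

In the notation of Ref. [4], $a_1=a_z$ is the main mode, $a_2=a_y$ is the auxiliary mode, $\eta_1=\eta$ and $\eta_2=\eta_s$. All parameters are positive, and $\omega_s<\omega_0$. We define

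$$\Delta_\pm=\omega_0\pm\omega_s,\qquad u_j=\frac{4\omega_j\eta_j^2}{\omega_j^2+\kappa^2},\qquad \Big(\frac{\eta_1}{\eta_c}\Big)^2=\frac{u_1}{\Delta_+}.$$

At $\eta_2=0$ the populations of the sectors $\{|0\rangle,|3\rangle\}$ and $\{|1\rangle,|2\rangle\}$ are conserved. This is why the single-mode protocol remembers its initial state.

The mean-field variables are $\alpha_j=\langle a_j\rangle/\sqrt N$ and a one-atom state $\psi$. From now on $\langle A\rangle=\langle\psi|A|\psi\rangle$ for one-atom operators. With $g_j=4\eta_j\,\mathrm{Re}\,\alpha_j$,

$$\dot\alpha_j=-(i\omega_j+\kappa)\alpha_j-i\eta_j\langle X_j\rangle,\qquad i\dot\psi=h\psi,\qquad h=\tfrac12(\omega_0\tau^z+\omega_s\sigma^z+g_1X_1+g_2X_2). \tag{3}$$

Eliminating $\mathrm{Im}\,\alpha_j$ gives, without approximation,

$$\frac{\ddot g_j+2\kappa\dot g_j}{\omega_j^2+\kappa^2}+g_j=-u_j\langle X_j\rangle. \tag{4}$$

We treat two regimes.

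- **Regime I (weak auxiliary coupling).** The parameters $\omega_1,\omega_2,\kappa$ are arbitrary, $u_1>\Delta_+$, and $0<u_2<\bar u$.
- **Regime II (fast cavity).** Here $\omega_s\le\omega_0/4$, $u_1\ge2\omega_0$ and $0<u_2\le\omega_0/5$. The ratios $\omega_j/\kappa$ are fixed, and $\kappa>\bar\kappa$.

The constants $\bar u>0$ and $\bar\kappa<\infty$ depend on the remaining parameters but not on $N$. Their existence is part of the result.

## III. SPIN-MOMENTUM ENTANGLEMENT OF THE SUPERRADIANT STATES

Equation (4) describes two damped oscillators. Their usual mechanical energy, added to that of the atom, can only decrease:

$$L=\sum_j\frac1{4u_j}\Big[g_j^2+\frac{\dot g_j^2}{\omega_j^2+\kappa^2}\Big]+\langle h\rangle,\qquad \dot L=-\sum_j\frac{\kappa\,\dot g_j^2}{4\omega_j\eta_j^2}. \tag{5}$$

Let $\mathcal A$ be the set of global minima of $L$. There $\psi$ is the ground state of $h$, with energy $-R/2$, where

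$$R^2=\omega_0^2+\omega_s^2+g_1^2+g_2^2+2P,\qquad P^2=\omega_0^2\omega_s^2+g_2^2(g_1^2+\omega_s^2). \tag{6}$$

Its spin-momentum concurrence [12] and entanglement entropy are

$$\mathscr C=\frac{\omega_0\omega_s|g_1|}{RP},\qquad s_*=H_2\Big(\frac{1+\sqrt{1-\mathscr C^2}}2\Big), \tag{7}$$

where $H_2$ is the binary entropy in bits. The structure of $\mathcal A$ changes at

$$u_2^*=\frac{\omega_0\omega_s\,u_1}{u_1^2-\omega_0\Delta_+}. \tag{8}$$

The following two cases are derived in Appendix B.

#### 1. The case $u_2\le u_2^*$

The set $\mathcal A$ consists of two points, with $g_1^2=u_1^2-\Delta_+^2$ and $g_2=0$. For every $\eta_2$ in this range,

$$s_*=H_2\Big(\frac12+\frac{\eta_c^2}{2\eta_1^2}\Big). \tag{9}$$

For example, $\eta_1=1.6\,\eta_c$ gives $s_*\approx0.89$, and $s_*\to1$ as $\eta_1/\eta_c\to\infty$. Regime I belongs to this case. In regime II one has $u_2^*\le2\omega_0/11$, so that regime contains the whole plateau $0<u_2\le u_2^*$ and an interval above it.

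#### 2. The case $u_2>u_2^*$

Both modes are superradiant, and $\mathcal A$ consists of four points related by sign changes of $g_1$ and $g_2$. With $U=u_1+u_2$, the value of $R$ is the unique root in $(u_1,U)$ of

$$F(R)\equiv\frac{(R^2-\omega_0^2)^2(U-R)}{R}=\frac{\omega_0^2\omega_s^2U^2}{u_1u_2}, \tag{10}$$

and

$$P=\frac{u_1u_2(R^2-\omega_0^2)}{RU},\qquad g_1^2=P\Big(\frac R{u_2}-1\Big)-\omega_s^2,\qquad g_2^2=P\Big(\frac R{u_1}-1\Big). \tag{11}$$

The entanglement is strictly smaller than (9). Thus $u_2^*$ is the exact point at which the auxiliary mode starts to cost entanglement.

## IV. QUANTUM DYNAMICS FROM AN ARBITRARY INITIAL STATE

We trace out the light and divide the atomic state $\rho_{\rm at}$ into the $N$ spins and the $N$ momenta, as in Refs. [5,6]. Let $\mathcal E$ be any of three quantities for this cut: the coherent information $S(\rho_{\rm spin})-S(\rho_{\rm at})$, the distillable entanglement, or the entanglement of formation. Let $Q_t$ be the Husimi distribution of $\rho(t)$ on the phase space of Eq. (3).

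**Theorem.** *Fix parameters in regime I or II, and fix $\bar n>0$ and $\varepsilon>0$. There are constants $A$ and $N_0$ such that the following holds for all $N\ge N_0$, all $t\ge A\ln N$, and every initial state of atoms and light with $\langle a_j^\dagger a_j\rangle\le\bar nN$.*

*(i) $Q_t$ gives weight at least $1-\varepsilon$ to the $\varepsilon$-neighborhood of $\mathcal A$.*

*(ii) $|\mathcal E(t)/N-s_*|\le\varepsilon$.*

*Conversely, there is $A'>0$ with the following property. If the cavity starts empty and all atoms start in $|0\rangle$, then $\mathcal E(t)=o(N)$ for $t\le A'\ln N$.*

The initial state may be mixed, fragmented, or entangled with the light. Since there is no upper limit on $t$, the conclusions also hold for every stationary state with finite mean photon number.

The proof has four steps.

1. By Eq. (5), the Husimi distribution drifts to the set $\mathcal Z$ of mean-field trajectories with constant fields. This set consists of finitely many fixed points and two *dark spheres*, $\alpha_1=\alpha_2=0$ and $\langle\tau^z\rangle=\mp1$, on which the spin precesses freely (Appendix B).
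2. Every orbit in $\mathcal Z\setminus\mathcal A$ is linearly unstable (Appendix C). This step requires $\eta_2>0$.
3. The vacuum noise that accompanies photon loss empties all these orbits in a time of order $\ln N$ (Appendices A and D).
4. Concentration on $\mathcal A$ fixes the total spin to leading order, and the total spin fixes $\mathcal E$ up to $O(\log N)$ (Appendix E).

The last step explains why no heralding is needed. The state is a mixture over the symmetry-related points of $\mathcal A$, but mixing within the bosonic subspace costs only $O(\log N)$ ebits.

## V. READ-OUT AND TIME SCALES

The field marginal of $Q_t$ is the outcome distribution of an ideal heterodyne measurement. At a fixed point of Eq. (3),

$$g_j^2=4\omega_ju_j|\alpha_j|^2 .$$

Together with Eqs. (6) and (7), this expresses $s_*$ through the two photon numbers $N|\alpha_j|^2$. On the plateau it reduces to

$$\mathscr C^2=\frac{(\omega_1^2+\kappa^2)\,|\alpha_1|^2}{\eta_1^2}. \tag{12}$$

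At late times the light therefore gives the value of the entanglement per atom, where Ref. [4] obtained a proxy.

Equation (8) is consistent with the numerical example of Ref. [4], which has $\omega_s=\omega_0/4$ and $u_1\approx2.7\,\omega_0$. The threshold is then about $0.33$ times the bare critical value of $\eta_2$. The probe was found there to be non-invasive at $0.3$ times that value and invasive at $0.8$.

The constant $A$ can be large. To first order in $u_2$, Eq. (C1) shows that in a fast cavity the mode connecting the two sectors decays at the rate $p\,u_2\kappa\Omega/(\omega_2^2+\kappa^2)$. Here $\Omega$ is the smaller gap and $p$ its weight. For the broad cavity of Ref. [4] this estimate is of order $0.1\ \mathrm s^{-1}$, which is compatible with the long-lived oscillations seen there. A narrower cavity is preferable for state preparation.

## VI. CONCLUSIONS AND OUTLOOK

We have shown that two lossy polarization modes prepare extensive spin-momentum entanglement from any initial state and maintain it indefinitely. The amount, the threshold for the auxiliary coupling and the read-out formula are explicit. The preparation time has the optimal dependence on $N$.

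The theorem concerns the four-level model (1), with photon loss as the only dissipation. We have not computed $\bar u$, $\bar\kappa$ or $A$. Distilling the ebits in a laboratory would require control of the spins and momenta beyond collective operations. Outside the two regimes, a dark orbit could be stable or inequivalent minima could coexist. The late-time state would then depend on slow drifts or rare fluctuations [8], and this case remains open.

## Appendix A: Equations of motion for the Husimi function

For $z=(\alpha_1,\alpha_2,\psi)\in\mathbb C^2\times\mathbb{CP}^3$, let $|z\rangle=|\sqrt N\alpha_1,\sqrt N\alpha_2\rangle\otimes\psi^{\otimes N}$. Define $\mathrm{Op}(f)=\int f\,|z\rangle\langle z|\,d\nu$, with the invariant volume normalized so that $\mathrm{Op}(1)=1$. Then $Q_t=\langle z|\rho(t)|z\rangle$ is a probability density, and we write $\mathbb E_tf=\int fQ_t\,d\nu=\mathrm{Tr}[\rho(t)\mathrm{Op}(f)]$. Constants $C$ never depend on $N$, on time, or on the state.

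Near any base point we use the complex coordinates $\delta\alpha_j$ and $w\perp\psi$, the atomic state being proportional to $\psi+w$. In these coordinates the Kähler metric is Euclidean to first order. The Laplacian at the base point is $\Lambda=\sum_k\partial_k\bar\partial_k$.

For a traceless one-atom operator $X$, let $\xi_X$ be the holomorphic vector field generated by $\psi\mapsto e^{sX}\psi$. At the base point it equals $v\cdot\partial_w$ with $v=(X-\langle X\rangle)\psi$, and its divergence is $-4\langle X\rangle$. We have

$$\hat X|z\rangle\langle z|=(N\langle X\rangle+\xi_X)|z\rangle\langle z|,\qquad a_j^\dagger|z\rangle\langle z|=\sqrt N(\bar\alpha_j+N^{-1}\partial_{\alpha_j})|z\rangle\langle z| .$$

Integration by parts gives

$$\begin{aligned}a_j\mathrm{Op}(f)&=\sqrt N\,\mathrm{Op}(\alpha_jf),\qquad a_j^\dagger\mathrm{Op}(f)=\sqrt N\,\mathrm{Op}(\bar\alpha_jf-N^{-1}\partial_{\alpha_j}f),\\ \hat X\,\mathrm{Op}(f)&=\mathrm{Op}\big((N+4)\langle X\rangle f-\xi_Xf\big).\end{aligned} \tag{A1}$$

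Insert these relations and their adjoints in Eq. (2). As in the closed Dicke model [11], the result is exactly of second order:

$$\frac d{dt}\mathbb E_tf=\mathbb E_t\Big[\mathcal Vf+\frac1NDf\Big], \tag{A2}$$

$$D=\sum_j\Big[2\kappa\,\partial_{\alpha_j}\partial_{\bar\alpha_j}+i\eta_j(\partial_{\alpha_j}\xi_j-\partial_{\bar\alpha_j}\bar\xi_j)-4i\eta_j\langle X_j\rangle(\partial_{\alpha_j}-\partial_{\bar\alpha_j})\Big].$$

Here $\mathcal V$ is the vector field (3) and $\xi_j=\xi_{X_j}$. We use Eq. (A2) for $C^2$ functions that are constant outside a compact set, and for mean photon numbers and populations.

For $n_j=a_j^\dagger a_j$, the Cauchy–Schwarz inequality gives

$$\frac d{dt}\langle n_j\rangle\le-2\kappa\langle n_j\rangle+2\eta_j\sqrt{N\langle n_j\rangle}\le-\kappa\langle n_j\rangle+\frac{N\eta_j^2}\kappa .$$

Hence $\mathbb E_t|\alpha_j|^2\le C$ at all times.

The following two facts replace positivity of the diffusion matrix.

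**Lemma 1.** *Up to first-order terms, $D+\frac12[\Lambda,\mathcal V]=\kappa\sum_j\partial_{\alpha_j}\partial_{\bar\alpha_j}$.*

*Proof.* Write $\mathcal V=\sum_lV^l\partial_l+\mathrm{c.c.}$ The second-order part of $[\Lambda,\mathcal V]$ at the base point is

$$\sum_{k,l}\big[(\partial_kV^l)\,\bar\partial_k\partial_l+(\bar\partial_kV^l)\,\partial_k\partial_l\big]+\mathrm{c.c.}$$

By Eq. (3), the matrix $\partial_kV^l$ is anti-Hermitian apart from the entries $-\kappa$ on the cavity diagonal. It contributes $-2\kappa\sum_j\partial_{\alpha_j}\partial_{\bar\alpha_j}$. The only nonzero antiholomorphic derivatives are $\partial_{\bar w}V^{\alpha_j}=\partial_{\bar\alpha_j}V^w=-i\eta_j(X_j-\langle X_j\rangle)\psi$. They contribute $-2i\sum_j\eta_j\partial_{\alpha_j}\xi_j+\mathrm{c.c.}$ Adding half of the total to $D$ proves the claim. ∎

**Lemma 2.** *Let $b$ be a real $C^3$ function, and let $\varpi\ge0$ be a $C^2$ weight supported in a fixed compact set. For every state,*

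$$\mathbb E\big[\varpi(Nb^2-|\partial b|^2)\big]\ge-C\,\mathbb E\Big[|b|(\varpi+|\nabla\varpi|)+\frac{\varpi+|\nabla\varpi|+|\nabla^2\varpi|}N\Big], \tag{A3}$$

*where $|\partial b|^2=\sum_k|\partial_kb|^2$ and $C$ does not depend on $\varpi$.*

*Proof.* Near a base point, $Q=e^{-N|\delta\alpha|^2}(1+|w|^2)^{-N}\langle\tilde z|\rho|\tilde z\rangle$, where the unnormalized coherent state $|\tilde z\rangle$ is holomorphic in $(\delta\alpha,w)$. Put $\zeta=\sum_k\zeta^k\partial_k$ with $\zeta^k=\bar\partial_kb$, so that $\zeta b=|\partial b|^2$. The expectation of $\rho$ in the vector $(\zeta+Nb)|\tilde z\rangle$ is nonnegative. At the base point this reads

$$N^2b^2Q+2Nb\,\mathrm{Re}\,\zeta Q+\sum_{k,l}\zeta^k\bar\zeta^l\partial_k\bar\partial_lQ+N|\partial b|^2Q\ge0 .$$

Multiply by $\varpi/N$ and integrate by parts. The second term gives $-2\mathbb E[\varpi|\partial b|^2]$ and the first error in (A3). The third term gives the second error. ∎

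## Appendix B: Analytical calculation of the steady states

We use four inequalities:

$$u_1>\Delta_+,\quad u_2<\omega_0,\quad u_1(\omega_0^2-u_2^2)\ge\omega_0\omega_sU,\quad u_2(3u_1^2+\omega_0^2)\le u_1(u_1^2-\omega_0^2). \tag{B1}$$

They hold in regime II by substitution, and in regime I once $\bar u$ is small. We also take $\bar u\le u_2^*$.

### 1. Spectrum and concurrence

Squaring $h$ gives

$$4h^2=\omega_0^2+\omega_s^2+g_1^2+g_2^2+2(\omega_0\omega_s\tau^z\sigma^z+\omega_sg_2\tau^x\sigma^z+g_1g_2\sigma^x).$$

The last three operators anticommute. Let $\Theta$ be $i\tau^y\sigma^x$ times complex conjugation. This antiunitary operator satisfies $\Theta h\Theta^{-1}=-h$ and $\Theta^2=-1$. The four eigenvalues of $h$ are therefore $-R/2$, with both signs allowed for $P$ and $R$ in Eq. (6). They are simple, because $P\ne0$ and the product of the two values of $R^2$ is $(g_2^2+\omega_0^2-g_1^2-\omega_s^2)^2+4g_1^2\omega_0^2>0$.

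Write $[ab]=\langle\tau^a\sigma^b\rangle$, with $0$ denoting the identity. Ten of these expectation values obey closed equations:

$$\begin{aligned}
[x0]^\cdot&=-\omega_0[y0], & [xy]^\cdot&=\omega_s[xx]-\omega_0[yy]-g_1[0z],\\
[y0]^\cdot&=\omega_0[x0]-g_1[zx]-g_2[z0], & [yx]^\cdot&=\omega_0[xx]-\omega_s[yy]-g_1[z0]-g_2[zx],\\
[z0]^\cdot&=g_1[yx]+g_2[y0], & [yy]^\cdot&=\omega_0[xy]+\omega_s[yx]-g_2[zy],\\
[0z]^\cdot&=g_1[xy], & [zx]^\cdot&=-\omega_s[zy]+g_1[y0]+g_2[yx],\\
[xx]^\cdot&=-\omega_0[yx]-\omega_s[xy], & [zy]^\cdot&=\omega_s[zx]+g_2[yy].
\end{aligned} \tag{B2}$$

In an eigenstate, the Hellmann–Feynman theorem gives

$$[xx]=-\frac{g_1}R\Big(1+\frac{g_2^2}P\Big),\quad [x0]=-\frac{g_2}R\Big(1+\frac{g_1^2+\omega_s^2}P\Big),\quad [0z]=-\frac{\omega_s}R\Big(1+\frac{g_2^2+\omega_0^2}P\Big). \tag{B3}$$

The eigenvectors can be taken real, so $\mathscr C=|[yy]|$. Setting $[xy]^\cdot=0$ gives Eq. (7).

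### 2. Trajectories with constant fields

On $\mathcal Z$, Eq. (4) makes $[xx]=-g_1/u_1$ and $[x0]=-g_2/u_2$ constant. In particular $[y0]=0$. There are three cases.

*Both fields vanish.* Let $c_k$ be the components of $\psi$. The frequencies $\omega_0,\Delta_+,\Delta_-$ are distinct and nonzero, so $\bar c_0c_3=\bar c_2c_1=\bar c_0c_1+\bar c_2c_3=0$. This forces $c_1=c_3=0$ or $c_0=c_2=0$. These are the dark spheres.

*Only $g_1$ vanishes.* Then $\omega_0[x0]=g_2[z0]$, which requires $u_2\ge\omega_0$. This case is excluded by (B1).

*The field $g_1$ is nonzero.* Put $a=[yx]$. From $[xx]^\cdot=0$ we get $\omega_s[xy]=-\omega_0a$. Differentiating the equation for $[y0]$ gives $\omega_s[zy]=2g_2a$. Differentiating the equations for $[yx]$ and $[xy]$ now gives, respectively,

$$\ddot a=(\omega_0^2-\omega_s^2+3g_2^2-g_1^2)\,a,\qquad \ddot a=(\omega_s^2-\omega_0^2-2g_2^2-g_1^2)\,a .$$

The coefficients differ by $2(\omega_0^2-\omega_s^2)+5g_2^2>0$, so $a=0$. All ten quantities in (B2) are then constant.

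The corresponding ten Pauli products $O$ are exactly those that are odd under $\Theta$. Hence

$$|\psi\rangle\langle\psi|-|\Theta\psi\rangle\langle\Theta\psi|=\tfrac12\sum_O\langle O\rangle O$$

is constant. Since $\Theta\psi\perp\psi$, the ray of $\psi$ is constant, and the trajectory is a fixed point.

### 3. Fixed points

For $g_2=0$, $h$ is block diagonal in the two sectors. Self-consistency selects the lower state of either block, with $g_1^2=u_1^2-\Delta_\pm^2$. We call these solutions the *$+$ pair* and the *$-$ pair*.

If both fields are nonzero, Eq. (B3) gives

$$\frac R{u_1}-1=\frac{g_2^2}P,\qquad \frac R{u_2}-1=\frac{g_1^2+\omega_s^2}P .$$

The product and the sum of these equations, combined with Eq. (6), give

$$\frac{R(U-R)}{u_1u_2}=\frac{\omega_0^2\omega_s^2}{P^2},\qquad R^2-\omega_0^2=\frac{PRU}{u_1u_2}. \tag{B4}$$

Hence $0<R<U$, and Eqs. (10) and (11) hold.

If $P<0$, then $R<u_2$. The function $F$ decreases on $(0,u_2]$, and by the third inequality in (B1), $F(u_2)$ is at least the right side of Eq. (10). There is no solution.

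If $P>0$, then $R>u_1$. The logarithmic derivative

$$\frac{F'}F=\frac{3R^2+\omega_0^2}{R(R^2-\omega_0^2)}-\frac1{U-R}$$

is strictly decreasing. It is nonpositive at $u_1$ by the last inequality in (B1). Thus $F$ decreases strictly from $F(u_1)$ to $F(U)=0$. A root exists precisely when $(u_1^2-\omega_0^2)u_2>\omega_0\omega_sU$, that is, when $u_2>u_2^*$. It is unique and yields at most four fixed points.

### 4. Minima of $L$

The minima of $L$ correspond to those of the smooth coercive function $W(g)=\sum_jg_j^2/(4u_j)-R/2$, with $P,R>0$. They lie among the fixed points on this lowest branch.

The origin is not a minimum, since $2\partial_{g_1}^2W=1/u_1-1/\Delta_+<0$ there. At the $+$ pair, Eq. (B3) gives

$$2\,\partial_{g_2}^2W=\frac1{u_2}-\frac1{u_2^*}. \tag{B5}$$

So $\mathcal A$ is the $+$ pair for $u_2\le u_2^*$, and it consists of the four points (11) otherwise. At the $+$ pair, $R=u_1$ and $P=\omega_0\omega_s$, so $\mathscr C^2=\mathscr C_0^2\equiv1-\Delta_+^2/u_1^2$. This is Eq. (9).

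Above the threshold, write $R=u_1+\beta u_2$ with $0<\beta<1$. Use Eq. (B4), the bound $g_1^2<R^2-\Delta_+^2$, and concavity of $1-\Delta_+^2/R^2$. In regime II they give

$$\frac{\mathscr C^2}{\mathscr C_0^2}\le(1-\beta)\Big(1+\frac{\beta u_2}{u_1}\Big)\Big(1+\frac{2\Delta_+^2\beta u_2}{u_1(u_1^2-\Delta_+^2)}\Big)\le(1-\beta)\Big(1+\frac\beta{10}\Big)\Big(1+\frac\beta7\Big)<1 .$$

## Appendix C: Linear instabilities

### 1. A scalar criterion

Suppose one cavity mode couples to atomic transitions with gaps $\Omega_k$ and squared matrix elements $p_k>0$. The zeros of

$$G(\lambda)=\frac{(\lambda+\kappa)^2+\omega^2}{u(\kappa^2+\omega^2)}-\sum_k\frac{p_k\Omega_k}{\lambda^2+\Omega_k^2} \tag{C1}$$

are then eigenvalues of the linearized dynamics. The next lemma is a version of the classical dissipation-induced instability [13].

**Lemma 3.** *Let the $|\Omega_k|$ be distinct and nonzero. If $G(0)<0$, or if some $\Omega_k<0$, then $G$ has a zero with $\mathrm{Re}\,\lambda>0$.*

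*Proof.* The first case follows from $G(+\infty)=+\infty$. In the second case, suppose there is no such zero. On the imaginary axis, $\mathrm{Im}\,G(iy)$ is a positive multiple of $y$. The only possible zero there is $\lambda=0$, and it is simple.

Thus $\lambda/G$ is analytic in the closed right half-plane and vanishes at infinity. Its real part on the axis is $y\,\mathrm{Im}\,G/|G|^2\ge0$. By the minimum principle, $\mathrm{Re}(G/\lambda)\ge0$ throughout the half-plane. But near $i|\Omega_k|$ we have $G/\lambda\simeq p_k/[2\Omega_k(\lambda-i|\Omega_k|)]$, which is negative just to the right of the pole. ∎

### 2. Fixed points

At either pair, $\delta g_2$ and the amplitudes in the empty sector form a closed subsystem. Let $R'$ be the level splitting in the empty sector. The gaps are $(u_1\mp R')/2$. The weights are $\sin^2\theta$ and $\cos^2\theta$, where

$$2\theta=\arctan(g_1/\Delta_+)+\arctan(g_1/\Delta_-).$$

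Both weights are positive. At the $-$ pair, $R'>u_1$, so one gap is negative and the pair is unstable. At the $+$ pair, second-order perturbation theory identifies $G(0)$ with (B5). That pair is therefore unstable for $u_2>u_2^*$.

### 3. Linearization at the dark spheres

Let $\epsilon=+1$ on the sphere $\langle\tau^z\rangle=-1$, and $\epsilon=-1$ on the other sphere. The orbits are the circles of constant $\langle\sigma^z\rangle$, including the poles. Label them by the population $\mu\in[0,1]$ of the sector $\{|0\rangle,|3\rangle\}$.

Let $\varphi\in\mathbb C^2$ be twice the amplitudes of the two empty levels, each in the frame of the occupied level of its sector. For $\epsilon=1$, for instance, $\varphi=2(c_3,e^{i\omega_st}c_1)$ when $c_0=\sqrt\mu$ and $c_2=\sqrt{1-\mu}\,e^{-i\omega_st}$. The transverse linearization consists of Eq. (4) and

$$\dot\varphi=-i\epsilon\Delta\varphi-i\sum_jg_jv_j,\qquad \langle X_j\rangle=\mathrm{Re}\,v_j^\dagger\varphi, \tag{C2}$$

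$$\Delta=\mathrm{diag}(\Delta_+,\Delta_-),\qquad v_1=(\sqrt\mu,\sqrt{1-\mu}),\qquad v_2=(\sqrt{1-\mu}\,e^{-i\epsilon\omega_st},\sqrt\mu\,e^{i\epsilon\omega_st}).$$

The overlap $v_2^\dagger v_1=2\sqrt{\mu(1-\mu)}\cos\omega_st$ is real.

**Lemma 4.** *The only solution of Eqs. (4) and (C2) with constant $g_1,g_2$ is zero.*

*Proof.* The quantity $m=v_2^\dagger\varphi$ obeys $\dot m=-i\epsilon\omega_0m-i(g_2+g_1v_2^\dagger v_1)$. Its real part is the constant $-g_2/u_2$. Hence $\mathrm{Im}\,m=0$ and $g_2(1-\epsilon\omega_0/u_2)=-g_1v_2^\dagger v_1$. Averaging over time and using $u_2<\omega_0$ gives $g_2=0$.

The time average of $\langle X_1\rangle$ then gives $g_1/u_1=\epsilon g_1[\mu/\Delta_++(1-\mu)/\Delta_-]$. Since $u_1>\Delta_+$, this forces $g_1=0$. Finally $\varphi=e^{-i\epsilon\Delta t}\varphi(0)$, and $\langle X_1\rangle\equiv\langle X_2\rangle\equiv0$ forces $\varphi(0)=0$. ∎

### 4. Instability of the dark spheres in regime I

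Set $u_2=0$ in Eq. (4). The subspace $g_2=\dot g_2=0$ is then invariant and autonomous. It is described by (C1) with gaps $\epsilon\Delta_\pm$ and weights $\mu,1-\mu$, a term of zero weight being omitted.

For $\epsilon=1$ we have $G(0)\le1/u_1-1/\Delta_+<0$. For $\epsilon=-1$ the gaps are negative. Lemma 3 gives instability in both cases. Floquet multipliers are continuous in $(u_2,\mu)$ and $\mu$ ranges over a compact set. The instability therefore persists for all $\mu$ when $u_2$ is below some $\bar u>0$.

### 5. Instability of the dark spheres in regime II

We use the decoupling theorem for singularly perturbed linear systems [14]. Let $\dot\varphi$ and $\kappa^{-1}\dot y$ be linear in $(\varphi,y)$, with smooth periodic coefficients independent of $\kappa$. Suppose the $y$–$y$ block is constant with spectrum in the open left half-plane. Then for large $\kappa$ there is a periodic invariant subspace $y=\mathsf H(t)\varphi$, and $\mathsf H$ has the expansion in $1/\kappa$ given by formal substitution.

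Apply this with $y=(g_j,\dot g_j/\kappa)_{j=1,2}$. Uniformly in $\mu$,

$$g_j=-u_j\,\mathrm{Re}\big[(v_j-\vartheta_jv_j')^\dagger\varphi\big]+O(\kappa^{-2})|\varphi|,\qquad \vartheta_j=\frac{2\kappa}{\omega_j^2+\kappa^2}. \tag{C3}$$

Here $v_1'=i\epsilon\Delta v_1$ and $v_2'=i\epsilon\omega_0v_2$, because (C2) gives $\frac d{dt}\langle X_j\rangle=\mathrm{Re}\,v_j'^\dagger\varphi$.

*The sphere $\epsilon=-1$.* The real-linear map $\varphi\mapsto iv\,\mathrm{Re}\,e^\dagger\varphi$ has trace $\mathrm{Re}\,(ie^\dagger v)$. Inserting (C3) in (C2) therefore gives a generator with trace

$$-\epsilon\big(u_1\vartheta_1\,v_1^\dagger\Delta v_1+u_2\vartheta_2\,\omega_0\big)+O(\kappa^{-2}).$$

For $\epsilon=-1$ and large $\kappa$ this is positive. By Liouville's formula, some Floquet multiplier has modulus greater than one.

*The sphere $\epsilon=+1$.* Set $\omega_0=1$, so that $3/4\le\Delta_\pm\le5/4$. At $\kappa=\infty$,

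$$\dot\varphi=-i\Delta\varphi+iu_1v_1\mathrm{Re}\,v_1^\dagger\varphi+iu_2v_2\mathrm{Re}\,v_2^\dagger\varphi .$$

Put $q=\Delta^{-1/2}\mathrm{Re}\,\varphi$ and $p=\Delta^{1/2}\mathrm{Im}\,\varphi$. Without the $u_2$ term, $\dot q=p$ and $\dot p=-\mathsf Kq$, where

$$\mathsf K=\Delta^2-u_1\Delta^{1/2}v_1v_1^T\Delta^{1/2}.$$

By interlacing, the upper eigenvalue of $\mathsf K$ lies in $[9/16,25/16]$. Call the lower one $-\lambda_0^2$. The trial vector $\Delta^{-1/2}v_1$ and $u_1\ge2$ give

$$\lambda_0^2\ge\frac{u_1-v_1^T\Delta v_1}{v_1^T\Delta^{-1}v_1}\ge\Delta_+\Delta_-\ge\frac{15}{16}.$$

The norm $\|\varphi\|^2=|p|^2+q^T|\mathsf K|q$ thus satisfies

$$\tfrac9{20}|\varphi|^2\le\|\varphi\|^2\le\tfrac{20}9\lambda_0^2|\varphi|^2 .$$

The $u_2$ term has Euclidean norm at most $1/5$. In the new norm it is bounded by $4\lambda_0/9$.

In this norm the unperturbed motion is an orthogonal sum of a growing coordinate $b_+$ with rate $\lambda_0$, a decaying coordinate and a rotation. For $Z=2b_+^2-\|\varphi\|^2$ it follows that

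$$\dot Z\ge2\lambda_0b_+^2-\tfrac89\lambda_0\|\varphi\|^2=\lambda_0Z+\tfrac19\lambda_0\|\varphi\|^2 .$$

The last term absorbs the $O(1/\kappa)$ corrections for large $\kappa$. Solutions with $Z(0)>0$ then grow exponentially. This establishes the existence of $\bar\kappa$.

## Appendix D: Relaxation dynamics at late times

Let $\bar{\mathbb E}$ be the average of $\mathbb E_t$ over a time window of length $T\ge1$, and put $\delta=1/N+1/T$. Equation (A2) gives

$$\big|\bar{\mathbb E}[\mathcal Vf+Df/N]\big|\le2\sup|f|/T. \tag{D1}$$

### 1. Concentration on $\mathcal Z$

Let $\mathcal F_s$ be the mean-field flow, which exists for all real $s$, and put $B=L-L\circ\mathcal F_1\ge0$. By Eq. (5) and analyticity in time, $B$ vanishes exactly on $\mathcal Z$. The sublevel sets of $L$ are compact and forward invariant. We claim that for each $\ell$,

$$\bar{\mathbb E}\big[B\,\mathbf 1_{L\le\ell}\big]\le C_\ell\,\delta. \tag{D2}$$

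Choose a smooth nondecreasing function $\beta$ with $\beta'=1$ up to $\ell$ and $\beta'=0$ for large arguments. The function $J=-\mathcal V\beta(L)$ is nonnegative and compactly supported. Equation (D1) for $\beta(L)$ gives $\bar{\mathbb E}J\le C\delta$.

Next apply (D1) to $f=\int_0^1(1-s)\,J\circ\mathcal F_s\,ds$, for which $\mathcal Vf=\int_0^1J\circ\mathcal F_s\,ds-J$. The last integral is nonnegative and equals $B$ on $\{L\le\ell\}$. This proves (D2).

Let $d$ be the distance to a dark sphere. On the sphere, the transverse Hessian of $B$ is a positive combination of the integrals $\int_0^1\dot g_j^2\,ds$ along linearized solutions. It is positive definite by Lemma 4. Hence

$$B\ge d^2/C\quad\text{near the dark spheres}. \tag{D3}$$

### 2. Escape from unstable orbits

**Lemma 5.** *Every orbit $\mathcal O\subset\mathcal Z\setminus\mathcal A$ has a neighborhood of $\bar{\mathbb E}$-weight at most $C(N^{-1/2}+\delta\ln N)$.*

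*Proof.* By Appendices B and C, $\mathcal O$ is a fixed point or a periodic orbit with an exponent of positive real part.

*A growing function.* The center-stable manifold theorem [15] provides, for any finite $k$, a locally invariant $C^k$ manifold $\mathcal W\supset\mathcal O$. Along $\mathcal O$ it is tangent to the directions whose exponents have nonpositive real part. We take $k=10$.

The linearized flow expands exponentially on the quotient by $T\mathcal W$. This quotient therefore carries a positive definite quadratic form with positive definite time derivative. Extend the form to a function $\Phi\ge0$ that vanishes quadratically on $\mathcal W$. Since $\mathcal V$ is tangent to $\mathcal W$, the function $\Psi=\mathcal V\Phi$ also vanishes quadratically on $\mathcal W$. Near $\mathcal O$,

$$\Phi/C\le\Psi\le C\Phi,\qquad |\nabla\Phi|^2\le C\Phi .$$

Taking square roots of the normal quadratic form of $\Psi$ and using a partition of unity, we write $\Psi=\sum_ib_i^2$. The finitely many $b_i$ are $C^3$ and vanish on $\mathcal W$. Consequently $\sum_i|\partial b_i|^2=\frac12\Lambda\Psi+O(\sqrt\Phi)$.

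*Positivity of the noise.* The gradient of $\Phi$ vanishes on $\mathcal O$, so Lemma 1 gives there

$$D\Phi+\tfrac12\Lambda\Psi=\tfrac12\mathcal V(\Lambda\Phi)+\kappa\sum_j\partial_{\alpha_j}\partial_{\bar\alpha_j}\Phi .$$

The first term on the right has zero mean over $\mathcal O$, and the second is nonnegative.

Suppose the second term vanished identically on $\mathcal O$. All cavity directions would then be tangent to $\mathcal W$. A nonzero covector annihilating $T\mathcal W$, transported by the linearized flow, would have no cavity component at any time. It would evolve by the isometries generated by $h$ and keep its length. But such covectors decay exponentially, since they are dual to the expanding quotient. This is a contradiction.

The left side therefore has a mean $2\gamma>0$. Solve $\mathcal V\theta=2\gamma-D\Phi-\frac12\Lambda\Psi$ on $\mathcal O$ and extend $\theta$ to a $C^2$ function. In a neighborhood of $\mathcal O$,

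$$D\Phi+\tfrac12\Lambda\Psi+\mathcal V\theta\ge\gamma. \tag{D4}$$

*A cutoff.* We choose $0\le\chi\le1$, supported in this neighborhood and equal to one near $\mathcal O$, such that $|\mathcal V\chi|\le CB$. For an isolated point of $\mathcal Z$, any cutoff of small support will do. For a dark orbit, take a product of cutoffs in $\langle\sigma^z\rangle$ and in $d^2$. Both $\mathcal V\langle\sigma^z\rangle=g_1[xy]$ and $\mathcal Vd^2$ are $O(d^2)$, so the bound follows from (D3).

*The test function.* For a constant $K\ge1+2\sup|\theta|$, define

$$Y=K+N\Phi+\theta,\qquad f=\chi\ln(Y/K),\qquad \varpi=\chi/Y,\qquad I=\bar{\mathbb E}[\varpi(1+N\Phi)].$$

Then $|f|\le C\ln N$, $Y\ge K/2$ and $\sqrt\Phi/Y\le N^{-1/2}$. Below, $C$ is independent of $K$, while $C_K$ may depend on it. The chain rule gives

$$\mathcal Vf+\frac{Df}N=\varpi\,(N\Psi+D\Phi+\mathcal V\theta)+(\mathcal V\chi)\ln\frac YK+O\Big(\frac{\chi|\nabla Y|^2}{NY^2}\Big)+O(N^{-1/2}).$$

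Since $|\nabla Y|^2\le C(N^2\Phi+1)$, the third term is at most $(C/K)\varpi(1+N\Phi)$. Equations (D1) and (D2) yield

$$\bar{\mathbb E}[\varpi(N\Psi+D\Phi+\mathcal V\theta)]\le\frac CKI+C_K(N^{-1/2}+\delta\ln N). \tag{D5}$$

Now apply Lemma 2 to each $b_i$ with the weight $\varpi$. We have $|b_i|\le C\sqrt\Phi$ and

$$|\nabla Y^{-1}|\le C\,\frac{N\sqrt\Phi+1}{Y^2},\qquad |\nabla^2Y^{-1}|\le\frac{CN}{Y^2}.$$

The terms $|b_i|\chi|\nabla Y^{-1}|$ and $N^{-1}\chi|\nabla^2Y^{-1}|$ are therefore at most $(C/K)\varpi(1+N\Phi)$. All other error terms are $O(N^{-1/2})$. Summing over $i$ gives

$$\bar{\mathbb E}\big[\varpi(N\Psi-\tfrac12\Lambda\Psi)\big]\ge-\frac CKI-C_KN^{-1/2}. \tag{D6}$$

Fix $\lambda\in(0,1)$ so small that $\lambda|\Lambda\Psi|\le\gamma$ on the support of $\chi$. By (D4),

$$N\Psi+D\Phi+\mathcal V\theta\ge(1-\lambda)\big(N\Psi-\tfrac12\Lambda\Psi\big)+\lambda N\Psi+\tfrac\gamma2 .$$

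The last two terms are at least $\gamma'(1+N\Phi)$, with $\gamma'>0$ independent of $K$. Combining this with (D5) and (D6),

$$(\gamma'-C/K)\,I\le C_K(N^{-1/2}+\delta\ln N).$$

Choose $K$ so that $C/K\le\gamma'/2$. The lemma follows because $I\ge\bar{\mathbb E}\chi/(2K)$. ∎

### 3. Proof of statement (i)

It suffices to consider arbitrary sequences with $N\to\infty$, $t/\ln N\to\infty$, and admissible initial states. Average over $[t-T,t]$ with $T=\min(t,\sqrt N)$. Then $\delta\ln N\to0$ and $T/N\to0$.

The averaged distributions are tight by the photon bound of Appendix A. By (D2), every weak limit is supported on $\mathcal Z$. The set $\mathcal Z\setminus\mathcal A$ is compact, so finitely many neighborhoods from Lemma 5 cover it. Every weak limit is therefore supported on $\mathcal A$.

To remove the time average, take a smooth nondecreasing $\beta$ that vanishes at $\min L$, is positive above it, and is constant for large arguments. Since $\mathcal V\beta(L)\le0$, Eq. (A2) gives $\frac d{dt}\mathbb E_t\beta(L)\le C/N$. Hence

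$$\mathbb E_t\beta(L)\le\bar{\mathbb E}\beta(L)+CT/N\to0 .$$

Outside any neighborhood of $\mathcal A$, the function $\beta(L)$ has a positive lower bound. This proves (i).

## Appendix E: Spin-momentum entanglement

We use the Schur–Weyl decomposition, as in Refs. [6,16]:

$$\mathrm{Sym}^N(\mathbb C^2\otimes\mathbb C^2)=\bigoplus_jV_j^{\rm spin}\otimes V_j^{\rm mom}\otimes|\Phi_j\rangle,\qquad d_j=\frac{2j+1}{N/2+j+1}\binom N{N/2-j}.$$

Here $V_j$ is the spin-$j$ representation, and $|\Phi_j\rangle$ is maximally entangled between two multiplicity spaces of dimension $d_j$. Let $p_j$ be the distribution of the total spin, and put $\mathcal E_0=\sum_jp_j\log_2d_j$.

Measuring $j$ locally yields $|\Phi_j\rangle$. This is the concentration protocol of Hayashi and Matsumoto [16], and it shows that the distillable entanglement is at least $\mathcal E_0$.

The reduced state is $\rho_{\rm spin}=\bigoplus_jp_j\,\rho_j\otimes\mathbb 1/d_j$, so

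$$\mathcal E_0\le S(\rho_{\rm spin})\le\mathcal E_0+2\log_2(N+1).$$

The distillable entanglement is at most the entanglement of formation [17], which is at most $S(\rho_{\rm spin})$. The dimension of the bosonic subspace gives $S(\rho_{\rm at})\le3\log_2(N+1)$. Thus all three measures satisfy

$$\mathcal E=\mathcal E_0+O(\log N)=N\sum_jp_jH_2\Big(\frac12+\frac jN\Big)+O(\log N). \tag{E1}$$

Repeated use of (A1), with $\|\mathrm{Op}(f)\|\le\sup|f|$, gives for any $r\in[0,1]$

$$\sum_jp_j\Big(\frac{4j(j+1)}{N^2}-r^2\Big)^2=\mathbb E_t\big[(|\langle\boldsymbol\sigma\rangle|^2-r^2)^2\big]+O(1/N). \tag{E2}$$

On $\mathcal A$, $|\langle\boldsymbol\sigma\rangle|=\sqrt{1-\mathscr C^2}$. By statement (i) and Eq. (E2), $2j/N$ converges in probability to this value. Equation (E1) then proves statement (ii).

For the converse, let $f=|\alpha_1|^2+|\alpha_2|^2+1+\langle\tau^z\rangle$. Each of $[x0],[y0],[xx],[yx]$ is $O(\sqrt{1+\langle\tau^z\rangle})$. Equations (3) and (B2) therefore give $\mathcal Vf\le Cf$, and $|Df|\le C(1+f)$.

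For the empty cavity with all atoms in $|0\rangle$, we have $\mathbb E_0f=2/N+4/(N+4)$. Grönwall's inequality gives $\mathbb E_tf\le Ce^{Ct}/N$, which tends to zero for $t\le\ln N/(2C)$. In that range $|\langle\boldsymbol\sigma\rangle|=|\langle\boldsymbol\tau\rangle|\to1$ in probability. Equations (E1) and (E2) with $r=1$ give $\mathcal E=o(N)$. This completes the proof of the theorem. ∎

## References

[1] K. Baumann, C. Guerlin, F. Brennecke, and T. Esslinger, Nature **464**, 1301 (2010).

[2] R. M. Kroeze, Y. Guo, V. D. Vaidya, J. Keeling, and B. L. Lev, Phys. Rev. Lett. **121**, 163601 (2018).

[3] F. Ferri *et al.*, Phys. Rev. X **11**, 041046 (2021).

[4] O. Chelpanova, K. Seetharam, R. Rosa-Medina, N. Reiter, F. Finger, T. Donner, and J. Marino, *Dynamics of spin-momentum entanglement from superradiant phase transitions*, arXiv:2312.03827.

[5] J. T. Reilly, G. W. Harmon, J. D. Wilson, M. J. Holland, and S. B. Jäger, *Nonclassical many-body superradiant states with interparticle and spin-momentum entanglement*, arXiv:2603.00463.

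[6] J. D. Wilson, J. T. Reilly, and M. J. Holland, *Efficient polynomial-scaled determination of algebraic entanglement entropy between collective degrees of freedom*, arXiv:2603.00464.

[7] F. Carollo and I. Lesanovsky, Phys. Rev. Lett. **126**, 230601 (2021).

[8] K. Seibold, *Quantum selection of classical attractors*, arXiv:2612.18913.

[9] Y. Kifer, Israel J. Math. **40**, 74 (1981).

[10] R. Pemantle, Ann. Probab. **18**, 698 (1990).

[11] A. Altland and F. Haake, *Quantum chaos and effective thermalization*, arXiv:1110.1270; *Equilibration and macroscopic quantum fluctuations in the Dicke model*, arXiv:1201.6514.

[12] W. K. Wootters, Phys. Rev. Lett. **80**, 2245 (1998).

[13] R. Krechetnikov and J. E. Marsden, Rev. Mod. Phys. **79**, 519 (2007).

[14] P. Kokotović, H. K. Khalil, and J. O'Reilly, *Singular Perturbation Methods in Control: Analysis and Design* (Academic Press, 1986), Chap. 5.

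[15] A. Kelley, J. Differential Equations **3**, 546 (1967).

[16] M. Hayashi and K. Matsumoto, *Universal distortion-free entanglement concentration*, arXiv:quant-ph/0209030.

[17] C. H. Bennett, D. P. DiVincenzo, J. A. Smolin, and W. K. Wootters, Phys. Rev. A **54**, 3824 (1996).
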